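\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Continuous-time efficient estimation of intervention-specific mean outcomes under one-sided regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper concerns the mean outcome under a time-varying intervention when treatments, covariates and censoring are recorded at random times. The efficiency theory of Rytgaard, Gerds and van der Laan restricts both factors of the likelihood and requires bounded inverse probability weights.

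We show that one factor is enough. A single estimator is asymptotically linear and efficient if, at each decision point, either the treatment and censoring mechanism or the outcome regression comes from a class with metric entropy $O(\eps^{-p})$, $p<2$. The other may be any measurable function compatible with bounded event rates and positivity. The estimator is not told which one is regular, and neither the number of events nor the weights need be bounded. In particular, bounded sectional variation of either factor suffices.

The threshold $p<2$ is sharp. Beyond it we determine the worst-case minimax exponent for every pair of entropy exponents, and the same estimator attains it.
\end{abstract}

\section{Introduction}

Suppose that $n$ independent subjects are followed on $[0,\tau]$, and that their treatments, covariates, censoring and death are recorded at times that differ between subjects. The distribution $P_0$ of a record factorizes into a part $G_0$, which generates treatment decisions and censoring, and a part $Q_0$, which generates everything else. We wish to estimate the mean outcome $\Psi(P_0)$ obtained when $G_0$ is replaced by a given intervention.

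\citet{RGV} derived the canonical gradient of $\Psi$ and built a targeted minimum loss-based estimator. Their efficiency theorem requires a Donsker condition, and it requires a product of the errors in $Q$ and $G$ to be $o_P(n^{-1/2})$. They verify these conditions with the highly adaptive lasso \citep{vdL17} when \emph{both} factors have bounded sectional variation norm and the weights and loss functions are uniformly bounded. Later work treats recurrent events \citep{RvdL}, hazard estimation \citep{Munch}, identification \citep{Ryalen} and sequential regression \citep{Ohl}. We know of no efficiency result for this problem that leaves one factor unrestricted.

More is known when treatment is given once. \citet{HW} obtain efficiency from a Donsker condition on the outcome regression alone. \citet{GYCF} extend this to nonconvex classes, with matching lower bounds, and \citet{Gu} and \citet{HS} study the optimal use of black-box learners in the partial linear model. These are the closest earlier results, and at a single time point the sufficiency of a simple outcome regression is due to them. \citet{Benk} and \citet{LLC} allow either nuisance parameter to be the well-estimated one, under further conditions on the errors of the initial estimators. In discrete time, \citet{VB} dispense with a treatment model when the outcome regressions are linear. \citet{Lued} and \citet{RRB} allow the correctly specified nuisance parameter to change from one time to the next; there the conclusion is consistency, and efficiency rests on products of rates.

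We prove that efficiency holds if at each decision point just one of the two nuisance parameters is simple, meaning that it has entropy exponent $p<2$ (Theorem~\ref{thm:eff}). Which one may vary with time and history and need not be known. Theorems~\ref{thm:rate} and~\ref{thm:lower} give the optimal rate for all exponents and show that the threshold cannot be moved. Theorem~\ref{thm:hal} applies this to sectional variation, where the dimension of the history is unbounded.

The estimator averages the usual doubly robust score, with nuisance parameters fitted on earlier subjects as in online targeted learning \citep{vdLL}. The fits are chosen by defensive forecasting \citep{VTS,Vovk}, with the multiplicative updates of \citet{CMS}. That calibration against a function class removes bias is also the idea behind balancing weights and \citet{Kim}. Our step is to calibrate the two fits jointly, each against the possible errors of both.

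\subsection{Motivating applications}

In a prescription registry the decision to start a drug may follow a short guideline, while the prognosis depends on the medical record in an intricate way. Later decisions may be idiosyncratic, although the prognosis has by then become simple. A product of rates need not be small in such a study. Moreover, if visits follow a Poisson process and adherence at each visit has probability at most $0.9$, the weights are unbounded. Our results cover both features.

\subsection{Organization of article}

Section~\ref{sec:setup} states the problem and Section~\ref{sec:rep} gives the representation on which the analysis rests. Section~\ref{sec:main} contains the main theorems, and Section~\ref{sec:alg} defines the estimator. Section~\ref{sec:hal} treats sectional variation. Section~\ref{sec:inf} derives the asymptotic distribution, and Section~\ref{sec:disc} discusses limitations. The remaining proofs are in the appendices.

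\section{Formulation of the statistical estimation problem}\label{sec:setup}

\subsection{Notation and setup}

A record consists of baseline covariates $L_0$ and counting processes $N^a,N^\ell,N^d,N^c$ on $(0,\tau]$, no two of which jump together. They count treatment visits, covariate visits, death and censoring. At a treatment visit we observe $A(t)$ in a finite set $\mathcal A$, and at a covariate visit we observe $L(t)$. Covariates take values in standard Borel spaces. Follow-up ends at the time $T$ of death, censoring or $\tau$, whichever comes first. Write $\bar O(t)$ for the record up to time $t$, $O=\bar O(\tau)$, and $K$ for the number of events in $O$. The outcome $Y\in[0,1]$ is a known function of an uncensored record, for example $N^d(\tau)$. We observe independent copies $O_1,\dots,O_n$ of $O\sim P_0$, with empirical distribution $\Pn$.

A distribution is specified by the law of $L_0$ and by kernels given the past: cumulative intensities $\Lambda^x$, treatment probabilities $\pi$ and covariate distributions $\mu$. The factor $G$ consists of $\pi$ and $\Lambda^c$, and $Q$ consists of the rest.

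\subsection{Interventions and target parameter}

The intervention $G^*$ prevents censoring and replaces $\pi$ by a known kernel $\pi^*$, which may be static, dynamic or stochastic. The target is the g-computation functional
\[
\Psi(P_{Q,G})=\E_{P_{Q,G^*}}[Y],\qquad \psi_0=\Psi(P_0).
\]
For its causal interpretation see \citet{RGV} and \citet{Ryalen}.

\subsection{Statistical model}

The model $\M$ consists of all distributions with measurable kernels that satisfy the following assumption.

\begin{assumption}[Bounded rates and positivity]\label{ass}
A constant $B\ge1$ and a finite, possibly empty, set $\T\subset(0,\tau)$ are known, and for every history:
\begin{itemize}
\item[(a)] Outside $\T$ the counting processes have intensities $\lambda^x$ whose sum is at most $B$. Each time in $\T$ is reserved for one of the types $a,\ell,d$, which may occur then with any probability.
\item[(b)] $\pi(a\mid\cdot)\ge 1/B$ whenever $\pi^*(a\mid\cdot)>0$.
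\end{itemize}
\end{assumption}

The scheduled times $\T$ make discrete-time data a special case, with discrete censoring coded as a treatment value. Given any history,
\begin{equation}\label{eq:pois}
\text{the number of further events is stochastically at most } |\T|+\mathrm{Poisson}(B\tau).
\end{equation}
We use the clock $H(t)=t+|\T\cap[0,t]|$. Constants $C$ may change from line to line. They depend only on $B,\tau,|\T|$ and, where these occur, on the parameters $p,q,M$ below. Bounds involving $n$ hold once $n$ exceeds such a constant.

\section{Representation of the target parameter by pseudo-outcomes}\label{sec:rep}

A \emph{decision point} is either a censoring point $s=(t,h)$ or a treatment point $s=(t,h,a)$ with $\pi^*(a\mid t,h)>0$. Here $h$ is a history before time $t$ that contains neither death nor censoring. Let $\Sp$ be the set of decision points, $t(s)$ the time of $s$, and $k(s)$ the number of events in $h$. A decision point determines a record up to and including time $t$: it is $h$, followed in the second case by a visit at $t$ with treatment $a$. Write $\E_s$ for expectation under $P_0$ started from this record.

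The nuisance parameter is the pair $\theta_0=(\gamma_0,v_0)$ of functions on $\Sp$, where
\[
\gamma_0(t,h)=\lambda_0^c(t\mid h),\qquad \gamma_0(t,h,a)=1/\pi_0(a\mid t,h),
\]
and $v_0(s)\in[0,1]$ is the mean of $Y$ under $P_{Q_0,G^*}$ started from $s$. Thus $\gamma_0$ depends only on $G_0$ and $v_0$ only on $Q_0$.

Put $S_t=(t,\bar O(t-))$. A record defines two measures on $\Sp$:
\begin{align*}
\int f\,d\rho&=\int_0^T f(S_t)\,dt+\int \pi^*(A(t)\mid S_t)\,f(S_t,A(t))\,N^a(dt),\\
\int f\,d\zeta&=\int f(S_t)\,N^c(dt)+\int\sum_a\pi^*(a\mid S_t)\,f(S_t,a)\,N^a(dt).
\end{align*}
Terms with $\pi^*=0$ are zero. By the definitions of $\lambda_0^c$ and $\pi_0$,
\begin{equation}\label{eq:comp}
\E\int f\,d\zeta=\E\int f\gamma_0\,d\rho ,
\end{equation}
and the same holds under $\E_s$ for integrals over times after $t(s)$.

For a working pair $\theta=(\gamma,v)$ define the weights
\[
W_{t,u}=\exp\Big\{\int_t^u\gamma(S_r)\,dr\Big\}\prod_{\text{treatment visits }r\in(t,u)}\pi^*(A(r)\mid S_r)\,\gamma(S_r,A(r)).
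\]
Then $W(s)=W_{0,t(s)}$ is a function of $s$ alone. With $I=1-N^c(\tau)$, the pseudo-outcome at time $t\le T$ is
\[
\xi_t=IY\,W_{t,T}+\int_{\{t(s)>t\}}W_{t,t(s)}\,v(s)\,(\zeta-\gamma\rho)(ds).
\]
The doubly robust score is $\varphi(O;\theta)=\xi_0$. Inside integrals over $\Sp$, $\xi$ means $\xi_{t(s)}$. We write $\xi^0$ for the pseudo-outcome at $\theta_0$.

Working pairs will take values in a rectangle $\Theta(s)$. Set
\[
C_0=(1+B)B^{|\T|}e^{B^2\tau},\qquad \beta_1=3BC_0,\qquad R(s)=2e^{\beta_1\{H(\tau)-H(t(s))\}}.
\]
Let $\Theta(s)=[0,B]\times[-R(s),R(s)]$ at censoring points and $\Theta(s)=[1,B]\times[-R(s),R(s)]$ at treatment points. A pair $\theta$ is \emph{admissible} if it is measurable and $\theta(s)\in\Theta(s)$ for all $s$. Its error is $\Delta=(\Delta^\gamma,\Delta^v)=\theta-\theta_0$. We put $\tilde v(s)=\E_s\xi_{t(s)}$ and $\tilde\theta=(\gamma_0,\tilde v)$.

\begin{lemma}\label{lem:rep}
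The canonical gradient is $D^*(P_0)=\varphi(\cdot\,;\theta_0)-\psi_0$. For admissible $\theta$,
\begin{align}
\xi_t-\xi^0_t&=\int_{\{t(s)>t\}}W_{t,t(s)}\big\{\Delta^v\,d(\zeta-\gamma\rho)+\Delta^\gamma(\xi^0-v_0)\,d\rho\big\},\label{eq:path}\\
\tilde v(s)-v_0(s)&=-\E_s\int_{\{t(s')>t(s)\}}W_{t(s),t(s')}\,\Delta^\gamma\Delta^v\,\rho(ds'),\label{eq:cond}\\
\E\varphi(O;\theta)-\psi_0&=-\E\int W\Delta^\gamma\Delta^v\,d\rho .\label{eq:bias}
\end{align}
\end{lemma}

A \emph{pattern} is a measurable map $\chi=(\chi^\gamma,\chi^v):\Sp\to\{0,1\}^2$. It acts on pairs by coordinatewise multiplication. It is \emph{covering} if $\chi^\gamma+\chi^v\ge1$ and \emph{splitting} if $\chi^\gamma+\chi^v=1$. Set
\[
C_1=\max\{B,4e^{\beta_1H(\tau)}\},\qquad \beta_2=4(1+\tau)C_0C_1^2,\qquad \omega(s)=2^{k(s)}e^{\beta_2H(t(s))},
\]
and, with $|\cdot|$ the Euclidean norm,
\[
\|f\|^2=\E\int|f|^2d\rho,\qquad \|f\|_\theta^2=\E\int\omega W|f|^2d\rho,\qquad \langle f,g\rangle_\theta=\E\int W f\cdot g\,d\rho .
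\]
The inner product omits $\omega$. Since $\omega\ge1$, both $|\langle f,g\rangle_\theta|$ and $|\langle\omega f,g\rangle_\theta|$ are at most $\|f\|_\theta\|g\|_\theta$.

\begin{lemma}\label{lem:contr}
If $\theta$ is admissible, so is $\tilde\theta$, and $\|\tilde\theta-\theta_0\|_\theta\le\frac12\|\chi\Delta\|_\theta$ for every covering pattern $\chi$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:rep}.

\section{Efficiency theorem}\label{sec:main}

Regularity is expressed through a library with code lengths, in the manner of \citet{BC}. A \emph{candidate} $c=(\chi,u)$ consists of a pattern $\chi$ and an admissible pair $u$. It proposes the values of $u$ for those coordinates of $\theta_0$ that $\chi$ selects. A \emph{library} is a countable set of candidates with lengths $|c|\ge1$ such that $\sum_ce^{-|c|}\le1$. It always contains a null candidate with $\chi=0$ and length $1$. The discrepancy of $c$ from a pattern $\chi_0$ is the function
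\[
r_c=|\chi-\chi_0|+|\chi_0(u-\theta_0)|.
\]

\begin{defi}[Entropy exponents]
A pattern $\chi_0$ has \emph{exponent $p$ with constant $M$} at $P_0$ if for every $\eps\in(0,1]$ some candidate has $\|r_c\|\le\eps$ and $|c|\le M\eps^{-p}$. For $0<p\le q\le\infty$ with $p<\infty$, let $\M(p,q,M)$ be the set of $P_0\in\M$ at which, with constant $M$, some splitting pattern has exponent $p$ and the pattern $(1,1)$ has exponent $q$. The second requirement is void when $q=\infty$.
\end{defi}

For example, suppose that $\gamma_0$ and $v_0$ lie in known classes whose log covering numbers are $O(\eps^{-p_\gamma})$ and $O(\eps^{-p_v})$, in a known norm that dominates $\|\cdot\|$. Form candidates from $2^{-j}$-nets, $j\ge0$, with the patterns $(1,0)$, $(0,1)$ and $(1,1)$. Give each the logarithm of the size of its net, plus $2\log(j+2)$ and a constant, as its length. Then $P_0\in\M(p,q,M)$ for some $M$, with $p=\min(p_\gamma,p_v)$ and $q=\max(p_\gamma,p_v)$. Countably many libraries can be merged, at an additive cost in length for each. Nonconstant patterns let the simple coordinate change over $\Sp$.

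A library is \emph{rich} if $\inf_c\|r_c\|=0$ for $\chi_0=(1,1)$ at every $P_0\in\M$. This costs nothing: it suffices to add the projections onto $\Theta$ of all rational-valued simple functions over a countable algebra that generates the Borel sets of $\Sp$.

Section~\ref{sec:alg} constructs admissible pairs $\theta_i$ from $O_1,\dots,O_{i-1}$. The construction uses the library and the known quantities in Section~\ref{sec:setup}, but not $p$, $q$, $M$ or $\chi_0$. The estimator is
\[
\hat\psi_n=\frac1n\sum_{i=1}^n\varphi(O_i;\theta_i).
\]

\begin{thm}[Efficiency]\label{thm:eff}
Suppose the library is rich and $P_0\in\M(p,\infty,M)$ for some $p<2$ and $M<\infty$. Then
\[
n\,\E\big\{\hat\psi_n-\psi_0-\Pn D^*(P_0)\big\}^2\to0 .
\]
Thus $\hat\psi_n$ is asymptotically linear and efficient at $P_0$. For $p<2$ and $q<\infty$ the convergence is uniform over $\M(p,q,M)$.
\end{thm}

For the whole range of exponents, define
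\[
r(p,q)=\begin{cases}\dfrac{2}{2+p},&p\le2,\\[2ex]\dfrac{p+q}{p(2+q)},&p\ge2,\end{cases}
\]
where the second line is $1/p$ if $q=\infty$.

\begin{thm}[Rate]\label{thm:rate}
For every library and all $p,q,M$,
\[
\sup_{P\in\M(p,q,M)}\E_P\{\hat\psi_n-\Psi(P)\}^2\le \frac Cn+n^{-2r(p,q)+o(1)} .
\]
\end{thm}

\begin{thm}[Sharpness]\label{thm:lower}
Let $2\le p\le q<\infty$ and $B\ge\max(4,6/\tau)$. There are a covariate space, an intervention, a library and constants $M,c_0>0$ such that every sequence of estimators $\check\psi_n$ satisfies
\[
\liminf_{n\to\infty}\sup_{P\in\M(p,q,M)}P\big(|\check\psi_n-\Psi(P)|\ge c_0n^{-r(p,q)}\big)\ge\tfrac38 .
\]
Moreover, for every such sequence there is a fixed $P\in\M(p,q,M)$ at which it is not asymptotically linear with influence curve $D^*(P)$.
\end{thm}

Since $\M(p,q,M)\subset\M(p,\infty,M)$ and $r(p,q)\to1/p$ as $q\to\infty$, the exponent for $q=\infty$ is also optimal. Entropy exponents therefore guarantee efficient estimation if and only if the smaller one is below $2$.

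\begin{remark}[Second-order remainder]
Classes with exponents $p$ and $q$ can be learned at the rates $n^{-1/(2+p)}$ and $n^{-1/(2+q)}$. Bounding \eqref{eq:bias} by their product gives efficiency only when $pq<4$. The exponent $r(p,q)$ is strictly larger than $1/(2+p)+1/(2+q)$ whenever $p<q$.
\end{remark}

\section{Targeting algorithm}\label{sec:alg}

\subsection{Tests of the working pair}

For an admissible $\theta$ and a test function $f=(f^\gamma,f^v)$, let
\[
U(O;\theta,f)=\int Wf^\gamma\,d(\zeta-\gamma\rho)+\int Wf^v(\xi-v)\,d\rho .
\]
By \eqref{eq:comp} and the definition of $\tilde v$,
\begin{equation}\label{eq:mean}
\E U(O;\theta,f)=\langle f,\tilde\theta-\theta\rangle_\theta .
\end{equation}
The weights are at most $e^{B\tau}B^K$, and $\rho$ and $\zeta$ have mass at most $\tau+K$. Hence we can fix a constant $C_2\ge1$ such that $|\xi_t|$ and $|U|$ are at most $C_2^{K+1}$ whenever $|f^\gamma|,|f^v|\le\omega$. For $n\ge16$ put
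\[
K_n=\lceil4\log n/\log\log n\rceil,\qquad \Gamma_n=2C_2^{K_n+1},\qquad J_n=\lceil\log_2n\rceil .
\]

For a candidate $c=(\chi,u)$ and $y\in\Theta(s)$, let $F_c(s,y)=\chi(s)(u(s)-y)$. Let $\J$ interchange the two coordinates of a pair, and let $[x]=x/(1+|x|)$ be applied to each coordinate. A \emph{bet} $b=(c,c',j,\mathsf m)$ consists of two candidates, an integer $j$ with $|j|\le J_n$, and an operator $\mathsf m\in\{\omega,\J,-\J\}$. Its test function and initial capital are
\[
f_b(s,y)=\mathsf m\big[2^j\{F_c(s,y)-F_{c'}(s,y)\}\big],\qquad w_0(b)=\frac{e^{-|c|-|c'|}}{3(2J_n+1)} .
\]
We write $F_c(\theta)$ and $f_b(\theta)$ for these functions evaluated at $y=\theta(s)$. Bets with $\mathsf m=\omega$ test each fit against its own possible errors. Bets with $\mathsf m=\pm\J$ test it against the possible errors of the other fit.

\subsection{Updating the estimators}

For $i=1,\dots,n$, carry out two steps.
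\begin{enumerate}
\item Form $\bar f_i=\sum_bw_{i-1}(b)f_b\big/\sum_bw_{i-1}(b)$. For each $s$ choose $\theta_i(s)\in\Theta(s)$ such that
\begin{equation}\label{eq:vi}
\bar f_i(s,\theta_i(s))\cdot(y-\theta_i(s))\le0\quad\text{for all }y\in\Theta(s).
\end{equation}
\item Read $O_i$ and set $w_i(b)=w_{i-1}(b)\{1+x_i(b)\}$, where
\[
x_i(b)=\Gamma_n^{-1}\,U(O_i;\theta_i,f_b(\theta_i))\,\one\{K(O_i)\le K_n\}\in[-\tfrac12,\tfrac12].
\]
\end{enumerate}
The solutions of \eqref{eq:vi} are the fixed points of the map that sends $y$ to the projection of $y+\bar f_i(s,y)$ onto $\Theta(s)$. This map is continuous, so Brouwer's theorem gives a solution. It is also measurable in $(s,O_1,\dots,O_{i-1})$, so the selection theorem of Kuratowski and Ryll-Nardzewski gives a jointly measurable choice.

\subsection{Properties of the updated estimators}

Write $\E_{i-1}$ for expectation given $O_1,\dots,O_{i-1}$. Put $\Delta_i=\theta_i-\theta_0$, and abbreviate $\|\cdot\|_{\theta_i}$ and $\langle\cdot,\cdot\rangle_{\theta_i}$ to $\|\cdot\|_i$ and $\langle\cdot,\cdot\rangle_i$. The notation $x\lesssim y$ means $x\le C^{K_n}y$. Note that $C^{K_n}=n^{o(1)}$ and $\log n\lesssim1$.

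Fix $C_3\ge1$ such that $\omega W\le C_3^{k(s)+1}$ for all admissible pairs, and let $\|f\|_+^2=\E\int C_3^{k(s)+1}|f|^2d\rho$. By \eqref{eq:pois}, $\E[C^K\one\{K>K_n\}]\le n^{-4+o(1)}$ for every fixed $C$. Hence, for $|f|\le C$,
\begin{equation}\label{eq:dom}
\|f\|_i^2\le\|f\|_+^2\lesssim\|f\|^2+n^{-3}.
\end{equation}

\begin{lemma}[Calibration]\label{lem:cal}
There is an event $\mathcal E_n$ of probability at least $1-3n^{-2}$ on which the following holds for all $c,c',\mathsf m$. With $F_i=F_c(\theta_i)-F_{c'}(\theta_i)$,
\[
\sum_{i=1}^n\langle\mathsf mF_i,\tilde\theta_i-\theta_i\rangle_i\lesssim\Big\{(|c|+|c'|)\Big(\frac1n+\sum_{i=1}^n\|F_i\|_i^2\Big)\Big\}^{1/2}.
\]
\end{lemma}

\begin{lemma}[Accuracy]\label{lem:acc}
On $\mathcal E_n$, every covering pattern $\chi_0$ and every candidate $c$ satisfy
\[
\sum_{i=1}^n\|\chi_0\Delta_i\|_i^2\le Cn\|r_c\|_+^2+C^{K_n}|c| .
\]
\end{lemma}

\begin{lemma}[Bias]\label{lem:bias}
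Let $\mathsf b_i=\E_{i-1}\varphi(O_i;\theta_i)-\psi_0$. If $P_0\in\M(p,q,M)$, then on $\mathcal E_n$
\[
\Big|\frac1n\sum_{i=1}^n\mathsf b_i\Big|\lesssim n^{-r(p,q)} .
\]
\end{lemma}

The proofs are in Appendix~\ref{app:alg}.

\section{Nuisance parameters of finite sectional variation}\label{sec:hal}

In this section $\T=\emptyset$ and all covariates lie in $[0,1]^d$. We assume that the law of $L_0$ and the kernels $\mu$ have densities bounded by $B$ with respect to a known product probability measure $\nu$. We write $\mu$ also for the density. Covariates may be discrete, continuous or mixed.

Divide $\Sp$ into \emph{cells} according to the number, types and treatment values of the earlier events, the kind of decision point and, at treatment points, the value $a$. On a cell with $k$ earlier events, a point is given by at most $(k+2)(d+1)$ times and covariate values. Let $\|f\|_{\mathrm v}$ denote the sectional variation norm of a c\`adl\`ag function of these coordinates.

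Let $\mathcal H_m$, $m\in\mathbb N$, consist of the functions that on each cell have the form $g\circ f$, where $\|f\|_{\mathrm v}\le m^{k+1}$ and $g:\mathbb R\to[-m,m]$ has Lipschitz constant at most $m^{k+1}$. Both $f$ and $g$ may depend on the cell. A function is \emph{regular} if it belongs to some $\mathcal H_m$. For $\mu$, the new covariate value is included among the coordinates.

\begin{thm}\label{thm:hal}
There is a rich library with the following property. Suppose that at least one of these conditions holds:
\begin{itemize}
\item[(i)] $\lambda_0^a$, $\lambda_0^\ell$, $\lambda_0^d$ and $\mu_0$ are regular;
\item[(ii)] $\lambda_0^c$ and $\pi_0$ are regular;
\item[(iii)] there are regular functions $f_1,f_2$ such that on each cell $\gamma_0=f_1$ or $v_0=f_2$.
\end{itemize}
Then for every $p>1$ there is an $M$ with $P_0\in\M(p,\infty,M)$. Consequently $\hat\psi_n$ is asymptotically linear and efficient at $P_0$.
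\end{thm}

The variation assumption of \citet{RGV} bounds the norms of all log-intensities and logits uniformly in $k$, so it implies both (i) and (ii). Here either one is enough, the norms may grow exponentially with $k$, and the weights may be unbounded. The bound on the baseline density is a condition that they do not state. It is used only in this section. The proof is in Appendix~\ref{app:hal}.

\section{Inference}\label{sec:inf}

\begin{proof}[Proof of Theorems~\ref{thm:eff} and~\ref{thm:rate}]
Since $|\varphi|\le C_2^{K+1}$, all its moments are bounded uniformly over admissible pairs. In particular $|\mathsf b_i|\le C$. Lemma~\ref{lem:bias} and the bound on the probability of $\mathcal E_n^c$ give
\begin{equation}\label{eq:msb}
\E\Big(\frac1n\sum_i\mathsf b_i\Big)^2\le n^{-2r(p,q)+o(1)}+Cn^{-2}.
\end{equation}
The difference $\hat\psi_n-\psi_0-n^{-1}\sum_i\mathsf b_i$ is an average of martingale differences with bounded variance. This proves Theorem~\ref{thm:rate}.

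Now let $p<2$, so that \eqref{eq:msb} is $o(1/n)$. Put $z_i=\varphi(O_i;\theta_i)-\varphi(O_i;\theta_0)$. Then
\[
\hat\psi_n-\psi_0-\Pn D^*(P_0)=\frac1n\sum_i\mathsf b_i+\frac1n\sum_i(z_i-\E_{i-1}z_i),
\]
and it suffices to prove that $n^{-1}\sum_i\E z_i^2\to0$. Use \eqref{eq:path} at $t=0$, together with \eqref{eq:comp} and $\E_s|\xi^0_{t(s)}|\le C$. This gives $\E_{i-1}|z_i|\le C\|\Delta_i\|_i$. Since $\E_{i-1}z_i^4\le C$, H\"older's inequality yields
\[
\frac1n\sum_i\E_{i-1}z_i^2\le C\Big(\frac1n\sum_i\|\Delta_i\|_i^2\Big)^{1/3}.
\]
The functions $r_c$ are uniformly bounded, and $\|\cdot\|_+$ comes from a finite measure that is absolutely continuous with respect to $\E\rho$. So richness provides, for each $\eps>0$, a candidate with $\|r_c\|_+\le\eps$ for $\chi_0=(1,1)$. By Lemma~\ref{lem:acc}, $n^{-1}\sum_i\|\Delta_i\|_i^2\le C\eps^2+o(1)$ on $\mathcal E_n$. This average is always bounded by $C$, and the claim follows. If $q<\infty$, a candidate with $\|r_c\|\le n^{-1/(2+q)}$ makes the average at most $n^{-2/(2+q)+o(1)}$ on $\mathcal E_n$, uniformly over $\M(p,q,M)$.
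\end{proof}

The proof also shows that $n^{-1}\sum_iz_i^2\to0$ in probability. Therefore
\[
\hat\sigma_n^2=\frac1n\sum_{i=1}^n\{\varphi(O_i;\theta_i)-\hat\psi_n\}^2
\]
converges in probability to $P_0D^*(P_0)^2$. If this limit is positive, the usual Wald intervals are asymptotically valid under the conditions of Theorem~\ref{thm:eff}.

\section{Discussion}\label{sec:disc}

The results describe what is statistically possible, and they do not provide a practical algorithm. The libraries are very large, as are the constants, and we do not know whether Theorem~\ref{thm:hal} can be achieved in polynomial time. The estimator is of one-step type and is not a substitution estimator. The bound $B$ must be known, and we have considered only interventions that leave the timing of visits alone.

When one nuisance parameter is unrestricted, the root-$n$ rate is uniform but efficiency is proved pointwise. For $p\ge2$ our upper and lower bounds differ by a factor $n^{o(1)}$. The lower bound concerns the worst classes with given entropy. For classes with more structure, such as H\"older balls, better rates can be possible \citep{Rob09,Liu}.

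\appendix

\section{Analysis of the estimation problem}\label{app:rep}

\subsection{Proof of Lemma~\ref{lem:rep}}

Fix a record. As a function of $t$, the pseudo-outcome solves a linear equation backwards from $\xi_T=IY$. Between events, $-\dot\xi_t=\gamma(S_t)\{\xi_t-v(S_t)\}$ almost everywhere. At a treatment visit with $A=A(t)$,
\[
\xi_{t-}=\sum_a\pi^*(a\mid S_t)v(S_t,a)+\pi^*(A\mid S_t)\gamma(S_t,A)\{\xi_t-v(S_t,A)\}.
\]
At censoring $\xi_{T-}=v(S_T)$, and at other events $\xi$ is continuous. Subtract the same equations for $\xi^0$, and use
\[
\gamma(\xi-v)-\gamma_0(\xi^0-v_0)=\gamma(\xi-\xi^0)-\gamma\Delta^v+\Delta^\gamma(\xi^0-v_0).
\]
The difference $\xi-\xi^0$ vanishes at $T$. It solves a linear equation with propagator $W_{t,u}$ whose source is the expression in braces in \eqref{eq:path}. Variation of constants gives \eqref{eq:path}.

Let $W^0$ denote the weights at $\gamma_0$. By \eqref{eq:comp}, the integral in $\xi_t^0$ has conditional mean zero. The factor $IW^0_{t,T}$ is the likelihood ratio of $P_{Q_0,G^*}$ to $P_0$ for the record after $t$. Thus $\E_s\xi^0_{t(s)}=v_0(s)$ and $\E\xi_0^0=\psi_0$. Take expectations in \eqref{eq:path}. The second term vanishes by conditioning at each decision point, and \eqref{eq:comp} turns the first into the integral of $-W\Delta^\gamma\Delta^v$. This proves \eqref{eq:cond} and \eqref{eq:bias}. All integrals exist by \eqref{eq:pois}.

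Finally, let $V_t$ be the mean of $Y$ under $P_{Q_0,G^*}$ given $\bar O(t)$, with any censoring event ignored. Obtain $V^\circ$ from $V$ by replacing each jump at a treatment visit by $\sum_a\pi^*(a\mid S_t)v_0(S_t,a)-V_{t-}$. Apply the product rule to $\{1-N^c(t)\}W^0_{0,t+}V_t$ and add $\int W^0v_0\,d(\zeta-\gamma_0\rho)$. The terms from censoring and from the growth of $W^0$ between events cancel, and at a visit the jump of $V$ is replaced by that of $V^\circ$. Hence
\[
\varphi(O;\theta_0)=V_0+\int_0^TW^0_{0,t}\,dV^\circ_t .
\]
The process $V^\circ$ is the compensated sum of its jumps at events of types $a,\ell,d$. After subtraction of $\psi_0$, this is the canonical gradient in \citet[Theorem~1]{RGV}.\qed

\subsection{Proof of Lemma~\ref{lem:contr}}

Exponential weights are used here as in the theory of backward stochastic equations \citep{EPQ}. Write $t=t(s)$ and $t'=t(s')$. By \eqref{eq:pois}, $\E_sW_{t,u}\le B^{|\T|}e^{B^2\tau}$. The time marginal of $\rho$ has compensator at most $(1+B)\,dH$. So for every $\beta>0$,
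\begin{equation}\label{eq:gron}
\E_s\int_{\{t'>t\}}W_{t,t'}e^{-\beta H(t')}\rho(ds')\le C_0\int_{(t,\tau]}e^{-\beta H}dH\le\frac{C_0}{\beta}e^{-\beta H(t)} .
\end{equation}
We have $|\Delta^\gamma|\le B$ and $|\Delta^v|\le R+1\le\frac32R$. Thus \eqref{eq:cond} and \eqref{eq:gron} with $\beta=\beta_1$ give $|\tilde v-v_0|\le R/2$. Hence $|\tilde v|\le1+R/2\le R$, and $\tilde\theta$ is admissible.

Next, \eqref{eq:cond}, \eqref{eq:gron} and the Cauchy--Schwarz inequality give
\[
e^{\beta_2H(t)}|\tilde v-v_0|^2(s)\le\frac{C_0}{\beta_2}\,\E_s\int_{\{t'>t\}}W_{t,t'}e^{\beta_2H(t')}(\Delta^\gamma\Delta^v)^2(s')\,\rho(ds').
\]
Multiply by $2^{k(s)}W(s)$, integrate with respect to $\E\rho(ds)$, and interchange the two integrals along the record. The inner integral is then
\[
\int_{\{t<t'\}}2^{k(s)}W(s)W_{t,t'}\,\rho(ds)\le(1+\tau)\,2^{k(s')}W(s').
\]
Indeed, censoring points contribute at most $\tau2^{k(s')}W(s')$. A treatment point contributes $2^{k(s)}W(s')/\gamma(s)\le2^{k(s)}W(s')$, and these points have distinct values $k(s)<k(s')$. Both coordinates of $\Delta$ are bounded by $C_1$, so $|\Delta^\gamma\Delta^v|\le C_1|\chi\Delta|$ for a covering pattern. Therefore
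\[
\|\tilde\theta-\theta_0\|_\theta^2\le\frac{(1+\tau)C_0C_1^2}{\beta_2}\|\chi\Delta\|_\theta^2=\tfrac14\|\chi\Delta\|_\theta^2 .\eqno\qed
\]

\section{Analysis of the targeting algorithm}\label{app:alg}

\subsection{Proof of Lemma~\ref{lem:cal}}

By Lemma~\ref{lem:contr} we may take $y=\tilde\theta_i(s)$ in \eqref{eq:vi}. Then \eqref{eq:mean} shows that $\E_{i-1}U(O_i;\theta_i,\bar f_i(\theta_i))\le0$. Truncation at $K_n$ changes the mean of $U$ by at most $n^{-3}$. Since $U$ is linear in $f$,
\[
\E_{i-1}\sum_bw_i(b)\le(1+n^{-3})\sum_bw_{i-1}(b),\qquad\text{so}\qquad \E\sum_bw_n(b)\le2 .
\]
The variables
\[
w_n'(b)=w_0(b)\prod_{i=1}^n\frac{\{1+x_i(b)\}^{-1}}{\E_{i-1}\{1+x_i(b)\}^{-1}}
\]
satisfy $\E\sum_bw_n'(b)\le1$. Let $\mathcal E_n$ be the event that both sums are at most $n^2$. Markov's inequality gives the stated probability. On $\mathcal E_n$ we have $w_n(b)w'_n(b)\le n^4$ for every $b$. Since $(1+x)^{-1}\le1-x+2x^2$ for $|x|\le\frac12$, it follows that
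\begin{equation}\label{eq:freed}
\sum_i\E_{i-1}x_i(b)\le2\sum_i\E_{i-1}x_i(b)^2+2\log\{n^2/w_0(b)\}.
\end{equation}

Let $b=(c,c',j,\mathsf m)$ and $\eta=2^j$. For real $x$ we have $|x-[x]|\le x^2$, and $\tilde\theta_i-\theta_i$ is bounded. So \eqref{eq:mean} gives
\[
\Gamma_n\E_{i-1}x_i(b)\ge\eta\langle\mathsf mF_i,\tilde\theta_i-\theta_i\rangle_i-C\eta^2\|F_i\|_i^2-n^{-3}.
\]
On $\{K\le K_n\}$, the quantities $\omega$, $W$, $|\xi|$ and the masses of $\rho$ and $\zeta$ are all $\lesssim1$. Since $|[x]|\le|x|$, the Cauchy--Schwarz inequality gives $x_i(b)^2\lesssim\eta^2\int W|F_i|^2d(\zeta+\rho)$. By \eqref{eq:comp}, $\E_{i-1}x_i(b)^2\lesssim\eta^2\|F_i\|_i^2$. Put $l=|c|+|c'|$ and $\Sigma=n^{-1}+\sum_i\|F_i\|_i^2$, so that $n^{-1}\le\Sigma\le Cn$. Then \eqref{eq:freed} yields
\[
\sum_i\langle\mathsf mF_i,\tilde\theta_i-\theta_i\rangle_i\lesssim\eta\Sigma+l/\eta
\]
simultaneously for all $|j|\le J_n$. If $l\le n$, then $(l/\Sigma)^{1/2}\in[n^{-1},n]$, and we choose $\eta$ within a factor $2$ of it. If $l>n$, the left side is at most $C(n\Sigma)^{1/2}\le C(l\Sigma)^{1/2}$ by Cauchy--Schwarz.\qed

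\subsection{Proof of Lemma~\ref{lem:acc}}

Put $g_i=\chi_0\Delta_i$ and $y_i=\tilde\theta_i-\theta_0$. Then $\|y_i\|_i\le\frac12\|g_i\|_i$ by Lemma~\ref{lem:contr}. For $c=(\chi,u)$,
\begin{equation}\label{eq:approx}
a_i:=F_c(\theta_i)+g_i=(\chi-\chi_0)(u-\theta_i)+\chi_0(u-\theta_0),\qquad |a_i|\le Cr_c .
\end{equation}
In a coordinate where $\chi_0=0$, the function $a_i$ vanishes unless $\chi=1$, and then $r_c\ge1$. Hence $|a_i\cdot(\Delta_i-g_i)|\le Cr_c^2$. Since $\langle\omega g_i,\Delta_i\rangle_i=\|g_i\|_i^2$,
\begin{align*}
\langle\omega F_c(\theta_i),\tilde\theta_i-\theta_i\rangle_i&=\langle\omega(a_i-g_i),y_i-\Delta_i\rangle_i\\
&\ge\tfrac12\|g_i\|_i^2-\tfrac32\|a_i\|_i\|g_i\|_i-C\|r_c\|_+^2\ \ge\ \tfrac14\|g_i\|_i^2-C\|r_c\|_+^2 .
\end{align*}
Let $X=\sum_i\|g_i\|_i^2$ and $X'=n\|r_c\|_+^2$. Lemma~\ref{lem:cal}, with $\mathsf m=\omega$ and $c'$ the null candidate, gives
\[
\tfrac14X-CX'\le C^{K_n}\{|c|(1+X+X')\}^{1/2}\le\tfrac18(1+X+X')+2C^{2K_n}|c| .
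\]
Rearranging proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:bias}}

The proof is a chaining argument. The map $[\,\cdot\,]$ in the bets has played the role of the truncation in \citet{Oss}.

Let $\chi_0$ be a splitting pattern with exponent $p$, and define $g_i$ and $y_i$ as above. Put $\delta_p=n^{-1/(2+p)}$, with $\delta_\infty=1$, so that $\delta_p^{-p}=n\delta_p^2$ for finite $p$. Lemma~\ref{lem:acc}, \eqref{eq:dom} and Lemma~\ref{lem:contr} give
\begin{equation}\label{eq:acc2}
\sum_i\|g_i\|_i^2\lesssim n\delta_p^2,\qquad \sum_i\|\tilde\theta_i-\theta_i\|_i^2\le\tfrac94\sum_i\|\Delta_i\|_i^2\lesssim n\delta_q^2 .
\end{equation}
For $q=\infty$ the second bound holds because $\Delta_i$ is bounded.

Because $\chi_0$ is splitting, $\J g_i\cdot\Delta_i=\Delta_i^\gamma\Delta_i^v$. By \eqref{eq:bias},
\[
\mathsf b_i=-\langle\J g_i,\Delta_i\rangle_i=\langle\J g_i,\tilde\theta_i-\theta_i\rangle_i-\langle\J g_i,y_i\rangle_i .
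\]
The last term is at most $\frac12\|g_i\|_i^2$ in absolute value, so its sum is $\lesssim n\delta_p^2$.

Let $\eps_*=\delta_p^2$ if $p<2$, and $\eps_*=(n\delta_q^2)^{-1/p}$ if $p\ge2$. In both cases $n^{-1}\le\eps_*\le\delta_p$. Put $\eps_j=2^{-j}\delta_p$, and let $m$ be the first index with $\eps_m\le\eps_*$. Then $m\lesssim1$ and $\eps_m\ge\eps_*/2$. Choose $c_j$ with $\|r_{c_j}\|\le\eps_j$ and $|c_j|\le M\eps_j^{-p}$. With all terms evaluated at $\theta_i$,
\[
-g_i=F_{c_0}+\sum_{j=1}^m(F_{c_j}-F_{c_{j-1}})-(F_{c_m}+g_i).
\]
By \eqref{eq:approx}, \eqref{eq:dom} and \eqref{eq:acc2},
\[
\sum_i\|F_{c_0}\|_i^2\lesssim n\eps_0^2,\qquad \|F_{c_j}-F_{c_{j-1}}\|_i\lesssim\eps_j,\qquad\|F_{c_m}+g_i\|_i\lesssim\eps_* .
\]
Apply Lemma~\ref{lem:cal} with $\mathsf m=\pm\J$ to the first term and to each difference. For the last term use Cauchy--Schwarz and \eqref{eq:acc2}. Since $n\delta_p^2=\sqrt n\,\eps_0^{1-p/2}$, we obtain
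\[
\Big|\sum_i\mathsf b_i\Big|\lesssim\sum_{j=0}^m\sqrt n\,\eps_j^{1-p/2}+n\eps_*\delta_q .
\]
If $p<2$, every term is $\lesssim n\delta_p^2=n^{1-r(p,q)}$. If $p\ge2$, every term is $\lesssim\sqrt n\,\eps_*^{1-p/2}=n\eps_*\delta_q=n^{1-r(p,q)}$.\qed

\section{Proof of Theorem~\ref{thm:lower}}

We compare mixtures, as in \citet{Rob09}, and hide each perturbation in one of exponentially many coordinates.

\emph{The distributions.} Fix $\kappa\ge3$, and for $m\ge1$ put
\[
\alpha_m=(2^{2/q}-1)2^{-2m/q},\qquad h_m=\tfrac14\,2^{-m(1/p-1/q)},\qquad N_m=\lceil e^{\kappa2^m}\rceil .
\]
Let $L_0=(Z,X_1,X_2,\dots)$, where $P(Z=m)=\alpha_m$ and the $X_j$ are independent random signs, independent of $Z$. The parameters are $\sigma_m\in\{-1,1\}$ and $j_m\in\{1,\dots,N_m\}$, $m\ge1$.

There is no censoring and there are no covariate visits. Independently of $L_0$, with probability $\frac12$ there is one treatment visit, at a uniform time in $(0,\tau/2)$. On $\{Z=m\}$ write $X=X_{j_m}$. The visit assigns $A=1$ with probability $\frac12(1+X/2)$, and $A=0$ otherwise. A subject with $A=1$ dies with probability
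\[
y=\frac12\Big(1+\frac{\sigma_mh_mX}{1+X/2}\Big)\in[\tfrac14,\tfrac34],
\]
at a uniform time in $(\tau/2,\tau)$. All other subjects survive. The intensities are at most $6/\tau$ and $\pi\ge\frac14$, so Assumption~\ref{ass} holds. Take $\pi^*(1\mid\cdot)=1$ and $Y=N^d(\tau)$. Since $X/(1+X/2)$ has mean $-2/3$,
\[
\Psi=\frac14-\frac16\sum_m\alpha_m\sigma_mh_m .
\]

\emph{The library.} For each $m$ and each choice of the first $m$ pairs $(\sigma_l,j_l)$, take the nuisance pair that is correct on $\{Z\le m\}$ and corresponds to $\pi=y=\frac12$ elsewhere. Combine it with the patterns $(0,1)$ and $(1,1)$. These candidates can be given length at most $C\kappa2^m$.

Before a visit, $v_0$ is $y$ times a known probability. After a visit with $A=1$ it is $y(1-F)/(1-yF)$, where $F=\max(2t/\tau-1,0)$. Otherwise it is zero. So $v_0$ is a Lipschitz function of $y$ that does not involve $\pi$. The squared discrepancies for the two patterns are therefore at most $C\sum_{l>m}\alpha_lh_l^2\le C2^{-2m/p}$ and $C\sum_{l>m}\alpha_l\le C2^{-2m/q}$. All our distributions thus lie in $\M(p,q,M)$ with $M=C\kappa$.

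\emph{Testing.} Let $\Pi$ make all parameters independent and uniform. Given $n$, let $m$ be the least index with $n\alpha_m\le\kappa2^{m-1}$. Condition on the parameters with other indices. Let $\bar P$ be the distribution that has these parameters and has $\pi=y=\frac12$ on $\{Z=m\}$.

Given a visit and $Z=m$, the outcomes $A=0$, $(A,Y)=(1,1)$ and $(A,Y)=(1,0)$ have probabilities
\[
\tfrac12(1-X/2),\qquad\tfrac14(1+X/2+\sigma_mh_mX),\qquad\tfrac14(1+X/2-\sigma_mh_mX).
\]
So the likelihood ratio of one record to $\bar P$ is $1+\one\{Z=m\}X_{j_m}g$, where $|g|\le1$ and $g$ is a function of $(\sigma_m,N^a(\tau),A,Y)$. Under $\bar P$, given $Z=m$, the signs are independent of $g$. For fixed $\sigma_m$, two of these ratios have inner product $1$ if their indices $j_m$ differ, and at most $1+\alpha_m$ otherwise. The mixture over $j_m$ of the laws of the sample thus has $\chi^2$-divergence from $\bar P^n$ at most
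\[
e^{n\alpha_m}/N_m\le e^{-\kappa2^{m-1}}\le1/16 .
\]
Hence the mixtures for $\sigma_m=1$ and $\sigma_m=-1$ are within total variation distance $\frac14$ of each other.

Their values of $\Psi$ differ by $\alpha_mh_m/3$. For large $n$, the quantity $2^{m(1+2/q)}$ is of order $n/\kappa$. So the difference is at least $2c_1(\kappa/n)^{r}$, where $r=r(p,q)$ and $c_1>0$ depends only on $p$ and $q$. For every estimator it follows that
\[
\int P\big(|\check\psi_n-\Psi(P)|\ge c_1(\kappa/n)^{r}\big)\,d\Pi\ge\tfrac38 .
\]
This is the first assertion. By Fatou's lemma there is also a fixed $P$ at which the upper limit of the integrand is at least $\frac38$. If $p>2$, then $r<\frac12$, and $\check\psi_n$ is not root-$n$ consistent at $P$. If $p=2$, then $r=\frac12$. In that case $PD^*(P)^2\le C$ with $C$ independent of $\kappa$, so asymptotic linearity with influence curve $D^*(P)$ would bound the upper limit by $C/(c_1^2\kappa)$. Choosing $\kappa$ large at the outset gives a contradiction.\qed

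\section{Sectional variation with an unbounded number of events}\label{app:hal}

\subsection{Entropy with explicit dependence on the dimension}

A c\`adl\`ag function on a box with $\|f\|_{\mathrm v}\le1$ has the form $f(x)=\int\one\{y\le x\}\,\varsigma(dy)$, where $\varsigma$ is a signed measure of total variation at most $1$; see \citet{GLW} and \citet{Munch}. In fixed dimension the entropy of this class is $\eps^{-1}$ up to logarithms \citep{BGL,BvdL}. We need to know how the constant grows.

\begin{lemma}\label{lem:haar}
For every $\alpha>0$ there is a $C_\alpha$ with the following property. In every dimension $D\ge1$, under every product probability measure, the class $\{\|f\|_{\mathrm v}\le1\}$ has log $L_2$ covering number at most $C_\alpha^D\eps^{-1-\alpha}$ for $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Quantile transformations of the coordinates reduce the problem to Lebesgue measure on $[0,1]^D$, because they pull orthants back to orthants up to null sets. Use the Haar basis, with the constant function at level $0$ and $2^{j-1}$ functions at level $j\ge1$. The indicator of $[y,1]$ has at most one nonzero coefficient at level $j$, of size at most $2^{-j/2}$.

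Take tensor products and integrate over $y$. The block at level $\mathbf j\in\mathbb N_0^D$ has at most $2^{|\mathbf j|}$ coefficients, where $|\mathbf j|=\sum_ij_i$, and their absolute values sum to at most $2^{-|\mathbf j|/2}$. For $\sigma\in(\frac23,1)$, H\"older's inequality shows that the coefficients $a$ of $f$ satisfy
\[
\sum|a|^\sigma\le\sum_{\mathbf j}2^{|\mathbf j|(1-3\sigma/2)}=(1-2^{1-3\sigma/2})^{-D}=:\Sigma .
\]
The levels with $|\mathbf j|>l$ contribute at most $2^{-l/2}4^D$ to the squared norm. This is at most $\eps^2/8$ for some $l=O(D+\log(1/\eps))$. At most $4^l2^D$ coefficients remain. Round them towards zero to multiples of $\eta$, where $\eta^{2-\sigma}\Sigma=\eps^2/8$. The squared rounding error is at most $\sum\min(a^2,\eta^2)\le\eps^2/8$, and at most $\Sigma\eta^{-\sigma}$ coefficients stay nonzero. Counting their positions and values bounds the logarithm of the number of approximants by
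\[
C_\sigma^D\,\eps^{-2\sigma/(2-\sigma)}\log(2/\eps).
\]
Each $f$ is within $\eps/2$ of an approximant, so there is an $\eps$-net inside the class of no larger size. The exponent $2\sigma/(2-\sigma)$ tends to $1$ as $\sigma\downarrow\frac23$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hal}}

Here constants may also depend on $d$, $|\mathcal A|$ and $m$. Define a measure $\bar\rho$ on $\Sp$ as follows. On a cell with $k$ earlier events it is $(2B^2)^{k+1}$ times the product of Lebesgue measure on the ordered times $0<t_1<\dots<t_k<t<\tau$ and a copy of $\nu$ for each covariate vector. The bounds on intensities and densities give $\E\rho\le\bar\rho$. There are at most $C^{k+1}$ cells with $k$ earlier events, and their total mass is at most $C^{k+1}/k!$.

\emph{Entropy of $\mathcal H_m$.} Let $k_\eps=\lceil3\log(1/\eps)/\log\log(1/\eps)\rceil$ for small $\eps$. The cells with $k>k_\eps$ have total mass at most $\eps^{3-o(1)}$, and the functions are bounded, so these cells can be ignored. The number of remaining cells is at most $C^{k_\eps}=\eps^{-o(1)}$. Each has dimension $O(k_\eps)$, and on each $\bar\rho$ is at most $C^{k_\eps}$ times a product probability measure.

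It therefore suffices, on each cell, to cover $f$ in $L_2$ and $g$ in the supremum norm to accuracy $\eps C^{-k_\eps}$. Lemma~\ref{lem:haar} does the first at a cost $C_\alpha^{O(k_\eps)}\eps^{-1-\alpha}$. The second costs at most $C^{k_\eps}/\eps$, since $g$ is Lipschitz and only its values on $[-m^{k+1},m^{k+1}]$ matter. As $\alpha$ is arbitrary,
\begin{equation}\label{eq:ent}
\log N(\eps,\mathcal H_m,L_2(\bar\rho))\le\eps^{-1-o(1)} .
\end{equation}
The same argument applies to $\mu$, with the measure $\bar\rho\otimes\nu$.

\emph{Conditions (ii) and (iii).} Condition (ii) implies (iii), because $1/\pi_0$ is a bounded Lipschitz function of $\pi_0$ on $\Sp$. Under (iii), let $\chi_0$ be a splitting pattern, constant on cells, that selects a coordinate agreeing with $f_1$ or $f_2$. As candidates take all pairs from an $\eps$-net of $\mathcal H_m$, projected onto $\Theta$. Combine them with all splitting patterns that are constant on cells and equal $(1,0)$ for $k>k_\eps$. The logarithm of the number of these patterns is $\eps^{-o(1)}$. By \eqref{eq:ent}, the logarithm of the number of candidates is at most $\eps^{-1-o(1)}$, and one of them has $\|r_c\|\le C\eps$.

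\emph{Condition (i).} Let $Q$ and $Q'$ satisfy the bounds on intensities and densities, and let $v$ and $v'$ be their outcome regressions. Put
\[
\Xi=|\lambda^a-\lambda'^a|+|\lambda^d-\lambda'^d|+\int|\lambda^\ell\mu-\lambda'^\ell\mu'|\,d\nu .
\]
Start $P_{Q,G^*}$ and $P_{Q',G^*}$ from $s$ and couple them so that they share events for as long as possible. They separate at rate at most $\Xi$. Since $Y\in[0,1]$, the Cauchy--Schwarz inequality gives
\[
|v(s)-v'(s)|^2\le\tau\,\E_s^{Q,G^*}\int_{t(s)}^T\Xi(S_u)^2\,du .
\]
Integrate with respect to $\E\rho(ds)$. Consider a censoring point with $k$ earlier events. A path that follows $P_0$ up to $s$ and $P_{Q,G^*}$ afterwards reaches it with density at most $B^{2k+1}$, and the possible points $s$ on this path have $\rho$-mass at most $\tau+k$. Therefore
\[
\|v-v'\|^2\le C\int\Xi^2\,d\bar\rho .
\]
The right side is at most $C$ times the sum of the squared $L_2$ distances between the four components of $Q$ and $Q'$. Cover the set of such $Q$ with components in $\mathcal H_m$, using centres in that set. By \eqref{eq:ent}, the outcome regressions of the centres, with the pattern $(0,1)$ and $\gamma=B$, give candidates with $\|r_c\|\le C\eps$ for $\chi_0=(0,1)$. The logarithm of their number is at most $\eps^{-1-o(1)}$.

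Finally, merge these candidates over $m\in\mathbb N$ and dyadic $\eps$, and add a rich library. For fixed $m$ this adds $O(\log\log(1/\eps))$ to the lengths. In each case $\chi_0$ has every exponent $p>1$, and Theorem~\ref{thm:eff} applies.\qed

\end{document}
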